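\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm,paralist,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Ex}{\mathbf{E}}

\title{Faster and Deterministic Approximate Greedy Clustering\\ for Graph Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give faster algorithms for approximating the greedy permutation (farthest-first traversal) of the shortest path metric of a graph with $n$ vertices, $m$ edges and arbitrary edge lengths. Eppstein, Har-Peled and Sidiropoulos found a $(1+\eps)$-approximate greedy permutation in expected time $O(\eps^{-1}m\log n\log(n/\eps))$. For $\eps\ge 1/\log^{O(1)}n$, we reduce this to $O(\eps^{-1}m\log n\log(1/\eps))$ expected time, and to $O(\eps^{-1}m\log n\log(\eps^{-1}\log n))$ time without randomization. For smaller $\eps$, both bounds hold with $m+n\log\log n$ in place of $m$. In particular, for fixed $\eps$, a $(2+\eps)$-approximate $k$-center clustering for every $k$ at once takes $O(m\log n)$ expected time, or $O(m\log n\log\log n)$ deterministic time. The best previous bounds were $O(m\log^2 n)$ and, deterministically and for polynomially bounded lengths, $O(m\log^3 n)$. On sparse graphs our randomized bound for the permutation is optimal among algorithms that access the lengths through comparisons.
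\end{abstract}

\section{Introduction}

This paper concerns the time needed to order the vertices of a weighted graph so that every prefix of the order is spread evenly over the graph. Such an order can be read off the distance matrix, but for a large sparse graph that matrix is too expensive to write down. The known near-linear algorithms pay one logarithmic factor for the number of distance scales, and at least one more for the work within each scale. We show that the second factor can be amortized across the scales.

\subsection{Greedy permutation}

Let $G$ be a connected undirected graph with $n$ vertices, $m$ edges, non-negative edge lengths $\ell(\cdot)$, and shortest path metric $d$. The \emph{radius} of a set $S$ of vertices is $\rad(S)=\max_v d(v,S)$. A permutation $\langle\pi_1,\dots,\pi_n\rangle$ of the vertices, with prefixes $\Pi_i=\{\pi_1,\dots,\pi_i\}$, is \emph{$(1+\eps)$-greedy} if
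\begin{equation}\label{eq:greedy}
 d(\pi_{i+1},\Pi_i)\ \ge\ \rad(\Pi_i)/(1+\eps)\qquad\text{for all } i<n.
\end{equation}
The case $\eps=0$ is the traversal that Gonzalez~\cite{Gon} used to $2$-approximate the $k$-center problem. Condition~\eqref{eq:greedy} implies the definition used in~\cite{EHS}, with the radii $r_i=\rad(\Pi_i)/(1+\eps)$.

Eppstein, Har-Peled and Sidiropoulos~\cite{EHS} gave the first near-linear algorithm for graphs, with expected time $O(\eps^{-1}m\log n\log(n/\eps))$. They compute nets for a geometric sequence of radii. For each net they try the vertices in random order and run a pruned Dijkstra search from every new center, so that the distance label of a vertex changes $O(\log n)$ times per net. Abboud, Cohen-Addad, Lee and Manurangsi~\cite{ACLM} independently obtained $O(\eps^{-1}(m+n\log n)\log^2 n)$ expected time for polynomially bounded lengths, and asked for a deterministic near-linear $k$-center algorithm. Forster, Nazari, Rao and Skarlatos~\cite{FNRS} recently supplied one. They run Gonzalez's algorithm on top of a data structure of G\'orkiewicz and Karczmarz~\cite{GK} for approximate distances under insertions of sources, which takes $O(\eps^{-1}m\log^2 n\log(nW))$ time for lengths in $[1,W]$. To our knowledge these are the best bounds known; see also the recent account in~\cite{FG}.

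\subsection{New results}

We use a word RAM with $\Theta(\log n)$-bit words. The input lengths may be arbitrary reals, since we only compare integer multiples of them. Put
\[
 M=\begin{cases} m & \text{if } \eps\ge 1/\log^{O(1)}n \text{ (for any fixed exponent)},\\ m+n\log\log n&\text{otherwise.}\end{cases}
\]

\paragraph{A faster randomized algorithm.}
Theorem~\ref{thm:main}(A) finds a $(1+\eps)$-greedy permutation in expected time $O(\eps^{-1}M\log n\log(1/\eps))$. For fixed $\eps$ this is $O(m\log n)$, which is the bound that~\cite{EHS} gives for a single net. In Section~\ref{sec:lower} we observe that, when $m=O(n)$, no algorithm based on comparisons does better.

\paragraph{A faster deterministic algorithm.}
Theorem~\ref{thm:main}(B) gives worst-case time $O(\eps^{-1}M\log n\log(\eps^{-1}\log n))$. For fixed $\eps$ this saves a factor of at least $\log^2 n/\log\log n$ over~\cite{FNRS,GK}, and it also beats the earlier randomized bounds.

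\paragraph{Very small $\eps$.}
Both bounds improve on~\cite{EHS} whenever $\log(1/\eps)=o(\log n/\log\log n)$. When $\eps$ is polynomially small, our only gain over the bound stated there is determinism, and on very sparse graphs $M$ can exceed $m$ by a factor of $\log\log n$.\footnote{The analysis in~\cite{EHS} counts decrease-key operations. Counting also the deletions from its Fibonacci heaps replaces $m$ by $m+n\log n$, as in~\cite{ACLM}. Our bounds never exceed the resulting one.}

\paragraph{Techniques.}
We let each new center enter with a small additive \emph{shift}, chosen by region growing so that the cost of its search is paid for by substantial decreases of labels. The labels remain exact shifted distances in a subgraph, so errors do not accumulate along paths. We also treat the dense parts of the graph first, and delete them once they can no longer lie between two new centers. As a result, the work at a vertex in one scale is proportional to the logarithm of a ratio between the volumes of two balls around it. These logarithms telescope over the scales.

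Several ingredients are borrowed. The outer loop over nets is that of~\cite{EHS}, and the removal of the spread follows~\cite{MS,EHS}. Region growing goes back to Awerbuch~\cite{Awe}, and shifted distances were used for graph decompositions by Miller, Peng and Xu~\cite{MPX}. Telescoping ratios of volumes, and giving priority to heavy balls, are familiar from metric embeddings~\cite{FRT,Bar,MN}. Our volume estimates come from sparse covers~\cite{AP} and from Cohen's least-element lists~\cite{Coh}. What we believe to be new is the net algorithm of Section~\ref{sec:net} and its analysis.

\section{Approximate nets in a sparse graph}\label{sec:net}

Logarithms are binary, and $\log^+x=\max(0,\log x)$. In this section and the next, $\eps\in[1/n,1/4]$ is a power of two, and $H$ is a graph with at most $n$ vertices and $n^2$ edges. It may be disconnected and have parallel edges, but it has no isolated vertices. Its lengths are positive integers of size $n^{O(1)}$, given as indices into a fixed table of $O(\eps^{-1}\log n)$ values. Distances, radii and closed balls $B(v,t)$ refer to $H$ unless stated otherwise.

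Let $\lambda=1$ if $\eps\ge1/\log^{O(1)}n$, and $\lambda=\lceil\log\log n\rceil$ otherwise. Give each vertex the weight $\omega(v)=\deg_H(v)+\lambda$. The \emph{volume} $\vol(X)$ of a set of vertices is its total weight. We write $\mu$ for the volume of all of $H$, and $\beta(v,t)=\vol(B(v,t))$. Note that $\log\mu=O(\log n)$.

\subsection{Pruned searches}

We use two known priority queues. P\u{a}tra\c{s}cu and Thorup~\cite{PT} maintain $K$ integers of $w$ bits under insertions, deletions and successor queries in $O(1+\log K/\log w)$ time per operation. Thorup~\cite{Tho} maintains $n$ integer keys with constant time for insert, decrease-key and find-min, and $O(\log\log n)$ time for delete. Both structures are deterministic.

\begin{lemma}\label{lem:search}
Let $H'$ be an induced subgraph of $H$ with a constant-time membership test, and let $A$ be a set of its vertices. Let $b$ be a function, computable in constant time, with $b(x)\le b(y)+\ell(xy)$ whenever $x$ and $y$ are adjacent in $H'$. Then the set
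\[
 X=\{v\in H' : d_{H'}(v,A)<b(v)\}
\]
can be listed in time $O(|A|+\vol(X))$, together with the distance to $A$ and a nearest vertex of $A$ for each of its members. The same holds with $\le$ in place of $<$, for finite $b$.
\end{lemma}

\begin{proof}
Stepping back along an edge $e$ of a shortest path from $A$ lowers the distance by $\ell(e)$, and lowers $b$ by at most $\ell(e)$. Hence $X$ contains all shortest paths from $A$ to its members. So Dijkstra's algorithm, discarding each tentative distance that fails the test against $b$, queues and scans exactly the vertices of $X$. If $\lambda>1$, Thorup's queue gives the time bound.

If $\lambda=1$, there are only $\log^{O(1)}n$ distinct lengths. Following Orlin et al.~\cite{OMSW}, keep a first-in first-out list for each length, and one for the sources. Append each surviving tentative distance to the list of the edge that produced it. Vertices are scanned in order of distance, so every list is sorted. Store only the heads of the lists in the structure of~\cite{PT}, with ties broken by the index of the list; each operation then takes constant time. Entries of vertices already scanned are dropped when they become minimal. Every edge incident to $X$ creates at most two entries, and the lists end up empty and ready for the next search.
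\end{proof}

\subsection{Sketches of the volumes}

Fix a \emph{scale} $R$, a power of two with $1/\eps\le R\le n^{O(1)}$, and put $\theta=\eps R$. Our algorithm is guided by rough information about the volumes of balls. This information affects its running time, but not its correctness.

\begin{defn}\label{def:sketch}
A \emph{sketch} at scale $R$ consists of a partition of the vertices into \emph{clusters}, each of diameter at most $\theta$ in the metric of $H$, and a number $U(v)\in[1,\mu]$ for each vertex. Let $p(v)$ be the volume of the cluster containing $v$. The \emph{price} of $v$ is
\[
 \gamma(v)=1+\log\frac{\beta(v,R)}{p(v)}
 +\max_{c\in B(v,R)}\log^+\frac{U(c)}{p(v)}
 +\max_{c\in B(v,R)}\Bigl(\log^+\frac{\beta(c,R)}{U(c)}\Bigr)^2,
\]
and the price of the sketch is $\Gamma=\sum_v\omega(v)\gamma(v)$.
\end{defn}

All terms are non-negative, because $p(v)\le\beta(v,\theta)$. The number $U(c)$ serves as a guess for $\beta(c,R)$. Prices appear only in the analysis, and we construct cheap sketches in Section~\ref{sec:sketch}.

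The \emph{class} of a vertex $v$, and of its cluster, is $\lfloor\log p(v)\rfloor$. Let $H_j$ be the subgraph induced by the vertices of class at most $j$.

\subsection{Computing an approximate net}

A \emph{phase} receives a target $r\in[R/2,R-\theta]$ and a set $S$ of \emph{centers} with $\rad(S)\le r+\theta$, and adds centers until the radius is at most $r$. It begins by setting the \emph{label} $\delta(v)$ of every vertex to $d(v,S)$. At this point no vertex is \emph{dismissed}. Then, for each nonempty class $j$ in decreasing order, it performs the following steps, which form \emph{round $j$}.
\smallskip
\begin{compactenum}[\quad 1.]
\item Search $H_j$ from all vertices of class $j$, up to distance $(r-\theta)/2$ inclusive. Form a \emph{group} for each cluster $C$ of class $j$, consisting of the vertices that were reached and whose nearest source lies in $C$.
\item Handle the groups one at a time.
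\begin{compactenum}[(a)]
\item If the group has a vertex $c$ that is not dismissed and has $\delta(c)>r$, add one such vertex to $S$. Choose a \emph{shift} $s\in[0,\theta]$, and set
\begin{equation}\label{eq:update}
 \delta(v)\leftarrow\min\{\delta(v),\ s+d_{H_j}(c,v)\}\qquad\text{for all }v\in H_j.
\end{equation}
\item Whether or not a center was added, dismiss all vertices of the group.
\end{compactenum}
\end{compactenum}
\smallskip
Labels never increase, and $\delta(v)\ge d(v,S)$ always holds. Moreover, throughout round $j$,
\begin{equation}\label{eq:lip}
 |\delta(x)-\delta(y)|\le\ell(xy)\qquad\text{for every edge $xy$ of }H_j.
\end{equation}
Indeed, this holds on all of $H$ initially, it is preserved by taking the minimum in~\eqref{eq:update}, and the graphs $H_j$ only shrink.

\begin{lemma}\label{lem:phase}
For any choice of shifts, the phase ends with $\rad(S)\le r$, and each new center is at distance greater than $r-\theta$ from all earlier centers.
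\end{lemma}

\begin{proof}
Two vertices of a group are at distance at most $\frac{r-\theta}2+\theta+\frac{r-\theta}2=r$. So if a group supplies a center, all its vertices are within distance $r$ of $S$. If it does not, each of its vertices has a label of at most $r$ or was dismissed before. By induction, every dismissed vertex is within distance $r$ of $S$. Each vertex is dismissed no later than in the round of its own class, which proves the first claim.

A new center has a label greater than $r$, so it is farther than $r$ from the centers that preceded the phase. Now let $c$ be added in round $j$, and let $c'$ be added later in the phase. Suppose that a path $P$ of length at most $r-\theta$ joins them, and let $x$ be a vertex of $P$ whose class $j^*$ is largest.

If $j^*\le j$, then $P$ lies in $H_j$. The update for $c$ then made $\delta(c')\le\theta+(r-\theta)=r$, so $c'$ could not have been added.

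If $j^*>j$, then $P$ lies in $H_{j^*}$, and one of its ends is within distance $(r-\theta)/2$ of $x$ along $P$. That end was reached and dismissed in round $j^*$, before either $c$ or $c'$ was added. This is again a contradiction.
\end{proof}

\subsection{Choosing the shifts}

Suppose that $c$ is added in round $j$. Define
\[
 h=1+\Bigl\lceil\log^+\frac{U(c)}{2^j}\Bigr\rceil,\qquad s_i=\frac{\theta h}{h+i}\quad(i=0,1,2,\dots).
\]
In terms of the labels just before the update, let
\[
 W_i=\{v\in H_j: s_i+d_{H_j}(c,v)<\delta(v)\},\qquad f_i=2^j+\vol(W_i).
\]
Thus $W_i$ is the set of vertices whose labels would change under the shift $s_i$. These sets grow with $i$, and they lie in $B(c,R)$ because no label exceeds $R$. By~\eqref{eq:lip} and Lemma~\ref{lem:search}, each $W_i$ can be found in time $O(f_i)$. We compute $W_0,W_1,\dots$, without changing any label, until the first index $k\ge1$ with $f_k\le2f_{k-1}$. We then carry out~\eqref{eq:update} with $s=s_k$.

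\begin{lemma}\label{lem:shift}
Choosing the shift and updating the labels takes time $O(2^j+\vol(W_{k-1}))$. The update lowers the label of each $v\in W_{k-1}$ by at least $\theta/(54\gamma(v))$.
\end{lemma}

\begin{proof}
We have $f_i>2f_{i-1}$ for $1\le i<k$. Hence $f_0+\dots+f_k\le4f_{k-1}$, which gives the time bound. It also follows that $2^{k-1}2^j\le f_{k-1}\le2^j+\beta(c,R)$. In particular $k$ exists, and with $x=\log^+(\beta(c,R)/U(c))$,
\[
 k\ \le\ 2+\log^+\frac{\beta(c,R)}{2^j}\ \le\ 2+(h-1)+x\ \le\ 2h+x.
\]
A vertex $v\in W_{k-1}$ has its label lowered by more than
\[
 s_{k-1}-s_k\ \ge\ \frac{\theta h}{(h+k)^2}\ \ge\ \frac{\theta h}{(3h+x)^2}\ \ge\ \frac{\theta}{18h+2x^2}.
\]
Since $v\in H_j$, we have $p(v)<2^{j+1}$, and so $h\le3+\log^+(U(c)/p(v))$. Since also $c\in B(v,R)$, Definition~\ref{def:sketch} gives $18h+2x^2\le54\gamma(v)$.
\end{proof}

Every label is an integer plus at most one shift, and a shift has denominator $h+k=O(\log n)$. So labels can be stored and compared exactly in constant time.

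\subsection{Halving the radius}

Starting with $\rad(S)\le R$, we run phases with the targets $r=R-\theta,R-2\theta,\dots,R/2$, all with the same sketch.

\begin{lemma}\label{lem:scale}
Given a sketch of price $\Gamma$ at scale $R$, and a set $S$ with $\rad(S)\le R$, these phases take time $O(\Gamma/\eps)$ and end with $\rad(S)\le R/2$. Just before any center $c$ is added, there is an $r\ge R/2$ with
\[
 \rad(S)\le r+\eps R\qquad\text{and}\qquad d(c,S)>r-\eps R.
\]
\end{lemma}

\begin{proof}
Everything but the time bound follows from Lemma~\ref{lem:phase}. There are $1/(2\eps)$ phases. Sorting the vertices by class, and initializing one phase, take time $O(\mu)=O(\Gamma)$.

Suppose that Step~1 reaches $v$ in round $j$. Then $v\in H_j$, so $j>\log p(v)-1$. Also, a cluster of class $j$ lies within distance $\frac{r-\theta}2+\theta\le R$ of $v$, so $j\le\log\beta(v,R)$. Therefore $v$ is reached in at most $2+\log(\beta(v,R)/p(v))\le2\gamma(v)$ rounds of a phase. Forming, inspecting and dismissing the groups thus takes time $O(\Gamma)$ per phase.

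It remains to sum the times in Lemma~\ref{lem:shift}. Charge the term $2^j$ to the cluster whose group supplied the center. This cluster has volume at least $2^j$ and supplies at most one center per phase, so these terms total at most $\mu$ per phase. Charge the term $\vol(W_{k-1})$ to the members of $W_{k-1}$, each $v$ paying $\omega(v)$. Resetting the labels to $d(v,S)$ at the start of a phase does not increase them. So over \emph{all} the phases together, the label of $v$ falls by at most $R$, and $v$ is charged at most $54\gamma(v)R/\theta=54\gamma(v)/\eps$ times. These charges total $O(\Gamma/\eps)$.
\end{proof}

\section{Sketches of small price}\label{sec:sketch}

We bound prices in terms of the local growth
\[
 g_a(v,R)=\log\frac{\beta(v,aR)}{\beta(v,R/a)},\qquad\qquad \Lambda_a(R)=\sum_v\omega(v)\,g_a(v,R),
\]
where $a\ge2$ is a power of two.

\begin{lemma}\label{lem:telescope}
Summed over any set of distinct scales, $\sum_R\Lambda_a(R)\le2\mu\log a\log\mu$.
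\end{lemma}

\begin{proof}
Fix $v$. The numbers $\log(\beta(v,2^{i+1})/\beta(v,2^i))$, for integers $i$, are non-negative and add up to at most $\log\mu$. Each $g_a(v,R)$ is a sum of $2\log a$ consecutive ones, and each of them occurs for at most $2\log a$ scales.
\end{proof}

\subsection{A deterministic construction}

Let $\alpha=O(\log n)$ be a power of two that is at least $4\log\mu+3$. The next lemma uses the standard construction of sparse covers~\cite{Awe,AP}.

\begin{lemma}\label{lem:carve}
Given $\rho>0$, in time $O(\mu)$ one can compute a partition into clusters of diameter at most $\alpha\rho$, and numbers $Y(v)$ with $\beta(v,\rho)\le Y(v)\le\beta(v,\alpha\rho)$. The cluster volumes $p(v)$ satisfy
\[
 \sum_v\omega(v)\log\frac{\beta(v,\rho)}{p(v)}\le2\mu.
\]
\end{lemma}

\begin{proof}
We repeatedly remove balls from $H$, and write $B'$ for balls in the graph that remains. Pick any remaining vertex $z$, and find the first $t\in\{0,2\rho,4\rho,\dots\}$ with $\vol(B'(z,t+2\rho))\le2\vol(B'(z,t))$. Then $t\le2\rho\log\mu$. The vertices of $B'(z,t+\rho)$ that have no cluster yet, if any, form a new cluster, and each of them receives the value $Y=\vol(B'(z,t+2\rho))$. Then remove $B'(z,t)$.

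The volumes of the searches for $z$ grow geometrically, so their time is proportional to the volume removed. The new cluster has diameter at most $2(t+\rho)\le\alpha\rho$, and each of its vertices $v$ has $Y(v)\le\beta(v,2t+3\rho)\le\beta(v,\alpha\rho)$.

Consider the first iteration that removes a vertex of $B(v,\rho)$. At its start this ball is intact, so $v\in B'(z,t+\rho)$. Thus $v$ joins a cluster in this iteration or earlier. In the iteration where it does so, $B(v,\rho)$ is intact, and is therefore contained in $B'(z,t+2\rho)$. This shows that $Y(v)\ge\beta(v,\rho)$.

Finally, as $\log y\le y$, the sum in the statement is at most $\sum_v\omega(v)Y(v)/p(v)$. This is the sum of the values $Y$ over the clusters. Each value is at most twice the volume removed in its iteration, so the total is at most $2\mu$.
\end{proof}

\begin{lemma}\label{lem:det}
In time $O(\mu)$ one can compute a sketch at scale $R$ of price $O(\mu+\Lambda_a(R))$, where $a=2\alpha/\eps$.
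\end{lemma}

\begin{proof}
Take the partition from Lemma~\ref{lem:carve} with $\rho=\theta/\alpha$. Take for $U$ the numbers $Y$ from a second application, with radius $R$. Then $U(c)\ge\beta(c,R)$, so the last term of $\gamma(v)$ vanishes. For $c\in B(v,R)$ we have $U(c)\le\beta(v,2\alpha R)$. Since $\rho\ge R/a$,
\[
 \gamma(v)\ \le\ 1+2\log\frac{\beta(v,2\alpha R)}{p(v)}\ \le\ 1+2g_a(v,R)+2\log\frac{\beta(v,\rho)}{p(v)}.
\]
Multiply by $\omega(v)$, sum, and apply the inequality of Lemma~\ref{lem:carve}.
\end{proof}

\subsection{A randomized construction}

Randomization lets us replace $\alpha$ by a constant. Give each vertex $v$ a set of $\omega(v)$ tokens, and permute all $\mu$ tokens uniformly at random. For a nonempty set $X$ of vertices, let $\tau(X)$ be the first position holding a token of $X$, divided by $\mu$. The expected first position is $(\mu+1)/(\vol(X)+1)$, and each position holds a token of $X$ with probability $\vol(X)/\mu$. So for all integers $i$ and all $y>0$,
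\begin{equation}\label{eq:tau}
 \Ex[\tau(X)]\le\frac1{\vol(X)},\qquad
 \Pr\Bigl[\tau(X)=\frac i\mu\Bigr]\le\frac{\vol(X)}\mu,\qquad
 \Pr[\tau(X)\vol(X)\le y]\le y.
\end{equation}
The \emph{leader} of $X$ is its vertex $z$ with the smallest $\tau(z)$. At scale $R$, put $\rho=\theta/2$, and place two vertices in the same cluster if their balls of radius $\rho$ have the same leader, as in the partitions of~\cite{CKR}. Clusters have diameter at most $\theta$. Set $U(c)=1/\tau(B(c,3R))$.

\begin{lemma}\label{lem:lists}
These sketches can be computed for $O(\log n)$ scales in total expected time $O(\mu\log n)$.
\end{lemma}

\begin{proof}
We build Cohen's lists~\cite{Coh}. Take the vertices $z$ in increasing order of $\tau(z)$. Use Lemma~\ref{lem:search}, with $b(v)$ the distance from $v$ to the vertices taken before, to find every $v$ with $d(v,z)<b(v)$. Append $z$ and $d(v,z)$ to the list of each such $v$.

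Let $z_1,z_2,\dots$ be the vertices in order of distance from $v$. Then $z_i$ enters the list of $v$ only if it is the leader of $\{z_1,\dots,z_i\}$, which has probability $\omega(z_i)/\vol(\{z_1,\dots,z_i\})$. These probabilities sum to at most $1+\ln\mu$, so the searches take expected time $O(\mu\log\mu)$. The leader of $B(v,t)$ is the first entry of the list of $v$ at distance at most $t$. Two sweeps through each list, one for the radii $\rho$ and one for the radii $3R$, find the leaders needed at all scales.
\end{proof}

\begin{lemma}\label{lem:rand}
The sketch at scale $R$ has expected price $O(\mu+\Lambda_a(R))$, where $a=4/\eps$.
\end{lemma}

\begin{proof}
We first show that the clusters are large on average, by a coding argument in the spirit of~\cite{LE}. For each vertex $z$, put
\[
 q(z)=\frac{\beta(z,2\rho)}{\bigl(1+\tau(z)\beta(z,2\rho)\bigr)^2}.
\]
By~\eqref{eq:tau}, with $\xi=\beta(z,2\rho)/\mu$,
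\[
 \Ex[q(z)]\le\omega(z)\sum_{i\ge1}\frac{\xi}{(1+i\xi)^2}\le\omega(z)\int_0^\infty\frac{dy}{(1+y)^2}=\omega(z).
\]
Let $z(v)$ be the leader of $B(v,\rho)$. Distinct clusters have distinct leaders, so
\[
 \sum_v\omega(v)\log\frac{q(z(v))}{p(v)}\ \le\ \sum_v\omega(v)\frac{q(z(v))}{p(v)}\ \le\ \sum_z q(z),
\]
and the right side has expectation at most $\mu$. Next, $B(v,\rho)\subseteq B(z(v),2\rho)\subseteq B(v,3\rho)$, and $\tau(z(v))=\tau(B(v,\rho))$. Hence
\[
 \log\frac{\beta(v,\rho)}{q(z(v))}\le2\log\bigl(1+\tau(B(v,\rho))\,\beta(v,3\rho)\bigr).
\]
By Jensen's inequality and~\eqref{eq:tau}, the expectation of the right side is at most $2\log(1+\beta(v,3\rho)/\beta(v,\rho))\le2+2g_a(v,R)$. Combining the two estimates gives
\begin{equation}\label{eq:entropy}
 \Ex\Bigl[\sum_v\omega(v)\log\frac{\beta(v,\rho)}{p(v)}\Bigr]\le3\mu+2\Lambda_a(R).
\end{equation}

Now fix $v$, and let $Z_i=\tau(B(v,iR))\,\beta(v,iR)$ for $i=2,4$. Every $c\in B(v,R)$ satisfies
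\[
 B(c,R)\subseteq B(v,2R)\subseteq B(c,3R)\subseteq B(v,4R).
\]
Therefore $\beta(c,R)/U(c)\le Z_2$ and $U(c)\le\beta(v,4R)/Z_4$, for all such $c$ simultaneously. It follows that
\[
 \gamma(v)\le1+2g_a(v,R)+2\log\frac{\beta(v,\rho)}{p(v)}+\log^+\frac1{Z_4}+(\log^+Z_2)^2.
\]
By~\eqref{eq:tau}, $\Ex[\log^+(1/Z_4)]\le\int_0^\infty2^{-y}\,dy<2$ and $\Ex[(\log^+Z_2)^2]\le2\Ex[Z_2]\le2$. Multiply by $\omega(v)$, sum, and apply~\eqref{eq:entropy}.
\end{proof}

\subsection{An approximation for polynomial spread}

\begin{lemma}\label{lem:poly}
The algorithm of Lemma~\ref{lem:scale} can be run for $O(\log n)$ consecutive scales, including the construction of the sketches, in expected time $O(\eps^{-1}\mu\log n\log(1/\eps))$, or deterministically in time $O(\eps^{-1}\mu\log n\log(\eps^{-1}\log n))$.
\end{lemma}

\begin{proof}
The sketches take (expected) time $O(\mu\log n)$ to build. By Lemmas~\ref{lem:telescope}, \ref{lem:det} and~\ref{lem:rand}, their (expected) total price is $O(\mu\log n\log a)$, where $a=4/\eps$ in the randomized case and $a=O(\eps^{-1}\log n)$ in the deterministic case. The bound of Lemma~\ref{lem:scale} holds for every sketch and every set $S$, so it does not matter that $S$ depends on the random choices.
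\end{proof}

\section{Approximate greedy permutation for arbitrary lengths}

\subsection{Eliminating the dependence on the spread}

We return to the input graph $G$, still with $\eps\in[1/n,1/4]$ a power of two. We assume that $G$ is simple. We may also assume positive lengths, by contracting edges of length zero and listing the duplicate vertices last. Number the vertices, start with $S=\{1\}$, and let $N\in[n,2n)$ be a power of two.

The algorithm runs in \emph{epochs}, each with an \emph{anchor} $L$ that is the length of an edge. The first anchor is the largest length. The anchor after $L$ is the largest length not exceeding $L/N$, and if there is none we stop. We maintain that
\begin{equation}\label{eq:epoch}
 \rad_G(S)\le NL\ \text{ at the start of an epoch,}\qquad \rad_G(S)\le L/N\ \text{ at its end.}
\end{equation}
A shortest path of length at most $L/N$ has fewer than $N$ edges, none of them longer than the next anchor. So the second condition implies the first one for the next epoch. After the last epoch, it implies that $S$ contains every vertex.

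Put $u=\eps L/(2N^2)$, and call an edge \emph{active} in the epoch if its length is in $(u,NL]$. Form a graph $H$ by deleting the longer edges, contracting the shorter ones, and discarding loops. Measure lengths in units of $\eps u$, and round each of them up to the nearest number $y2^i$ with integers $1/\eps\le y<2/\eps$ and $i\ge0$. This increases a length by a factor of at most $1+\eps$, and leaves $O(\eps^{-1}\log n)$ possible values, all of size $n^{O(1)}$. In these units $L=2N^2/\eps^2$ is a power of two.

Each node of $H$ is \emph{represented} by its lowest-numbered vertex. The centers $S_H$ of $H$ are the nodes that contain a vertex of $S$, and when a node becomes a center we append its representative to $S$. Later epochs contract fewer edges, so a chosen vertex always represents its node. We can therefore recognize $S_H$ by inspecting the representatives.

For a vertex $x$ in the node $\bar x$, we have throughout the epoch
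\begin{equation}\label{eq:transfer}
 \frac{d_H(\bar x,S_H)}{1+\eps}\ \le\ d_G(x,S)\ \le\ d_H(\bar x,S_H)+Nu.
\end{equation}
The left inequality holds because a shortest path from $x$ to $S$ has length at most $NL$, and so uses no deleted edge. The right one holds because a simple path of $H$ lifts to $G$ using fewer than $N$ contracted edges. By the left inequality, every isolated node of $H$ is already a center, and we drop these nodes. The same inequality gives $\rad_H(S_H)\le2NL$. Unless $H$ is now empty, we apply Lemma~\ref{lem:poly} to it with the scales $R=2NL,NL,\dots,L/N$.

\begin{lemma}\label{lem:correct}
The epochs maintain~\eqref{eq:epoch}, and they produce a $(1+16\eps)$-greedy permutation.
\end{lemma}

\begin{proof}
The last scale leaves $\rad_H(S_H)\le L/(2N)$. Since $Nu=\eps L/(2N)$, inequality~\eqref{eq:transfer} gives $\rad_G(S)\le L/N$.

Suppose that $c$ is appended at scale $R$. Then $Nu\le\eps R$. By Lemma~\ref{lem:scale} and~\eqref{eq:transfer}, for some $r\ge R/2$,
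\[
 \frac{\rad_G(S)}{d_G(c,S)}\le(1+\eps)\frac{r+2\eps R}{r-\eps R}\le(1+\eps)(1+12\eps)\le1+16\eps.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:size}
The graphs of all the epochs have total volume $O(m+\lambda n)$, and they can be built in time $O(m\log n)$.
\end{lemma}

\begin{proof}
Successive anchors fall by a factor of at least $N$, while $NL/u=2N^3/\eps\le2N^4$. So each edge is active in $O(1)$ epochs, and the graphs have $O(m)$ edges in all. Fix a minimum spanning tree of $G$. Its active edges form a spanning forest of $H$. As $H$ has no isolated nodes, it has at most twice as many nodes as this forest has edges. So the graphs have $O(n)$ nodes in all.

After the edges are sorted, one scan finds the anchors and the interval of active edges of each epoch. There are at most $m$ epochs. Going through them from last to first with a union--find structure, we find the representatives of the endpoints of the active edges. Each active length is rounded by a binary search with $O(\log n)$ comparisons.
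\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a connected undirected graph with $n$ vertices, $m$ edges and non-negative edge lengths, and let $0<\eps\le1/2$. Let $M=m$ if $\eps\ge1/\log^{O(1)}n$, and $M=m+n\log\log n$ otherwise. A $(1+\eps)$-greedy permutation of $G$ can be computed
\begin{compactenum}[\qquad(A)]
\item in expected time $O(\eps^{-1}M\log n\log(1/\eps))$, by an algorithm whose output is always correct, and
\item deterministically in time $O(\eps^{-1}M\log n\log(\eps^{-1}\log n))$.
\end{compactenum}
\end{theorem}

\begin{proof}
Let $\eps'$ be the largest power of two not exceeding $\eps/16$. If $\eps'<1/n$, then $n$ runs of Dijkstra's algorithm give an exact greedy permutation in time $O(nm\log n)=O(\eps^{-1}m\log n)$. Otherwise, run the epochs with $\eps'$. The result is correct by Lemma~\ref{lem:correct}. The time is the sum of the bounds of Lemma~\ref{lem:poly} over the epochs, and by Lemma~\ref{lem:size} their volumes add up to $O(M)$.
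\end{proof}

\subsection{$k$-center clustering}

\begin{corollary}
Within the time bounds of Theorem~\ref{thm:main}, one can order the vertices so that, for every $k$, the first $k$ of them are a $(2+\eps)$-approximate solution to the $k$-center problem.
\end{corollary}

\begin{proof}
This is the usual argument~\cite{Gon,EHS}. In a $(1+\eps/2)$-greedy permutation, the first $k+1$ vertices are at pairwise distance at least $\rad(\Pi_k)/(1+\eps/2)$. Two of them share a center in an optimal solution, so its radius is at least $\rad(\Pi_k)/(2+\eps)$.
\end{proof}

\subsection{A lower bound for comparison-based algorithms}\label{sec:lower}

Our algorithms learn about the lengths only through tests with two outcomes. For such algorithms, a routine reduction from sorting shows that Theorem~\ref{thm:main}(A) is optimal when $\eps$ is fixed and $m=O(n)$.

\begin{lemma}
Let $\eps<1$. An algorithm that always outputs a $(1+\eps)$-greedy permutation, and accesses the lengths only through tests with $O(1)$ outcomes, makes $\Omega(n\log n)$ tests in expectation on some $n$-vertex tree.
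\end{lemma}

\begin{proof}
Let $n=2k+1$, and let $\sigma$ be a permutation of $\{1,\dots,k\}$. Join a root to vertices $x_1,\dots,x_k$ by edges of length $1$, and join each $x_i$ to a leaf $y_i$ by an edge of length $2^{-\sigma(i)}$. The later of $x_i$ and $y_i$ in the output is within distance $2^{-\sigma(i)}$ of the preceding prefix. If that prefix missed $x_{i'}$ or $y_{i'}$ for some $i'$ with $\sigma(i')<\sigma(i)$, its radius would be at least $2\cdot2^{-\sigma(i)}$, contradicting~\eqref{eq:greedy}. So the pairs are completed in increasing order of $\sigma$, and the output determines $\sigma$. For any fixed random choices, the decision tree thus sends the $k!$ inputs to distinct leaves, whose average depth is $\Omega(\log k!)$.
\end{proof}

These trees have exponential spread, so the lemma says nothing about polynomially bounded lengths.

\section{Conclusions}

For fixed $\eps$, an approximate greedy permutation of a sparse graph can be found as fast as its edges can be sorted by comparisons, and within a factor of $\log\log n$ of that deterministically. This last factor comes only from the radius of the sparse covers in Lemma~\ref{lem:carve}. A deterministic construction matching Lemmas~\ref{lem:lists} and~\ref{lem:rand} would remove it. We also do not know whether the factor $\log(1/\eps)$ is needed, or whether $o(m\log n)$ time is possible for dense graphs or for small integer lengths.

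\end{document}
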